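\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\cE{\mathcal E}\def\cB{\mathcal B}\def\cH{\mathcal H}\def\cJ{\mathcal J}
\def\ep{\epsilon}\def\de{\delta}\def\si{\sigma}\def\la{\lambda}\def\Om{\Omega}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\dv}{div}\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Harnack and Liouville theorems in higher codimension]{Harnack and Liouville theorems for elliptic equations with measurable coefficients on complex varieties and minimal submanifolds}
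\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bombieri and Giusti extended the De Giorgi--Nash--Moser theory to area-minimizing hypersurfaces. In higher codimension their Harnack inequality is false, already on complex surfaces. We establish its replacement, for all uniformly elliptic divergence-form operators with measurable coefficients.
\begin{itemize}
\item On a locally irreducible complex-analytic set, with arbitrary singularities, the Harnack inequality holds between the radii $r$ and $r^q$. A gap of this form is necessary.
\item The same holds at infinity on every irreducible affine variety. Hence positive solutions are constant.
\item On a proper minimal submanifold with Euclidean volume growth, of dimension $\ge3$ and any codimension, positive solutions are bounded. The dimension of the space of bounded solutions does not depend on the operator.
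\end{itemize}
The main step is a lower bound for capacitary potentials that uses no Poincar\'e inequality.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\subsection{} Let $M\subset\R^N$ be a minimal submanifold of dimension $m$. Consider the equation
\[
Lu:=\dv(A\nabla u)=0,\qquad \Lambda^{-1}\le A\le\Lambda,
\]
where $A$ is a measurable field of symmetric endomorphisms of $TM$. This class contains the Laplace equation of every metric bi-Lipschitz equivalent to the induced one. Thus a statement that holds for all $L$ belongs to the inner Lipschitz geometry of $M$.

For $M=\R^m$ positive solutions satisfy $\sup_{B_{r/2}}u\le C\inf_{B_{r/2}}u$, \cite{Moser}. Continuity of solutions and the Liouville theorem follow. In 1972 Bombieri and Giusti proved the same on area-minimizing boundaries, \cite{BG}. The problem we address is: {\em what remains of this theory in higher codimension?} The basic area-minimizing sets of higher codimension are the complex varieties.

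\medskip

The proof of \cite{BG} rests on a scale-invariant Poincar\'e inequality. It extends to classes where that inequality persists, see e.g. \cite{DJX}, \cite{Guo}. (For two-dimensional surfaces see also \cite{CM26}.) But a complex variety can consist of large pieces joined by very thin necks, such as the separating sets of \cite{BFN}. Then the inequality of Bombieri--Giusti fails, see Example \ref{Ex.gap}.

Without the Poincar\'e inequality one still has upper bounds, \cite{MS}, \cite{LT}, and finite-dimensionality theorems, \cite{CM98}, \cite{Li}. These give no comparison between different operators. On general manifolds none is possible: the Liouville property is not preserved by bi-Lipschitz changes of the metric, \cite{Lyons}, even under polynomial volume growth, \cite{Benjamini}.

\medskip

The closest results concern the Laplacian of the induced metric. Isolated subanalytic singularities are studied in \cite{Mosca1}, \cite{Mosca2}. The paper \cite{Germs} treats harmonic functions at isolated complex singularities. The paper \cite{Affine} treats positive harmonic functions, and those of logarithmic growth, on affine varieties whose singularities are absent, isolated, or of codimension at least three. For the Laplacian one has the explicit superharmonic function $|x-a|^{2-m}$. For a general $L$ this function satisfies no differential inequality.

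Below we allow all operators $L$ and all singularities.

\subsection{Complex varieties} Let $X$ be of pure complex dimension $n\ge2$. Denote by $B_r(a)$ the intersection of $X_{reg}$ with the Euclidean ball. Solutions are assumed locally bounded near $\Sing X$.

\medskip
\noindent{\bf Theorem \ref{Thm.Harnack}.} {\em
\begin{enumerate}
\item Let $X$ be a locally irreducible analytic set and $K\subset X$ a compact subset. There exists $q$ such that for $a\in K$ and $r\ll1$ every solution $u\ge0$ in $B_r(a)$ satisfies $\sup_{B_{r^q}(a)}u\le2\inf_{B_{r^q}(a)}u$.
\item Let $X\subset\C^N$ be an irreducible algebraic variety. There exists $q$ such that for $r\gg1$ every solution $u\ge0$ in $B_{r^q}(0)$ satisfies $\sup_{B_r(0)}u\le2\inf_{B_r(0)}u$.
\end{enumerate}}

\noindent Hence we get the De Giorgi--Nash theorem at singular points, with the modulus of continuity $|\log r|^{-\gamma}$, and Moser's Liouville theorem on all irreducible affine varieties (Corollary \ref{Cor.DGNM}). In part 1 the radius $r^q$ cannot be replaced by $r^{1+o(1)}$, whatever the Harnack constant. Our exponent $q$ is not effective.

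\subsection{Minimal submanifolds} Here the Liouville theorem can fail, as on the catenoid of dimension $m\ge3$. But this failure does not depend on the operator.

\medskip
\noindent{\bf Theorem \ref{Thm.Stability}.} {\em Let $M$ be a proper minimal submanifold with Euclidean volume growth, of dimension $m\ge3$ and any codimension. Every non-negative solution on $M$ is bounded. The space of bounded solutions is canonically isomorphic to a finite-dimensional algebra that does not depend on $L$.}

\medskip
Thus the examples of Lyons and Benjamini have no analogs among these submanifolds.

\subsection{The main estimate} Both theorems come from the following version of the Littman--Stampacchia--Weinberger bound, \cite{LSW}. Put $\rho=|x-a|$.

\medskip
\noindent{\bf Proposition \ref{Prop.Potential}.} {\em Suppose the density ratio of $M$ is almost constant between the radii $r$ and $R$. Then the solution in $\{r<\rho<R\}$ with boundary values $\rho^{2-m}$ is at least $c\cdot\rho^{2-m}$, with $c$ independent of $R/r$.}

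\medskip
The difficulty is that one sheet of $M$ could lose its flux to the others, slowly, over many scales. A finite-dimensional model is the behavior of balanced products of stochastic matrices, \cite{HT}, \cite{TN}. From there we borrow the idea of cutting along a gap between the values.

To pass to Theorem \ref{Thm.Harnack} we combine a weighted energy estimate with a Poincar\'e inequality that loses a logarithm, proved by slicing with curves. For the Laplacian at an isolated singularity this scheme appears in \cite{Germs}. The same logarithm governs the small eigenvalues of K\"ahler degenerations, \cite{DY}, \cite{Cao}.

\section{Notations and preliminaries}
\subsection{}\label{Sec.Setting}
\begin{enumerate}[\bf i.]
\item Throughout, $M$ is of real dimension $m\ge3$ and of one of two types:
\begin{itemize}
\item a manifold without boundary, properly and minimally immersed in $\R^N$;
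\item $M=X_{reg}$, for an analytic set $X$ of pure dimension $n=m/2$ in an open subset of $\C^N$.
\end{itemize}

\item Fix a center $a$. Put $\rho=|x-a|$ and $B_r=B_r(a)=\{x\in M\mid\rho<r\}$. These balls can be disconnected. We use only radii for which the closed Euclidean ball of radius $2r$ lies in the ambient open set. The density ratio is $\theta(r)=r^{-m}\vol B_r$, and $\Theta$ is an upper bound for it.

Unless stated otherwise, the constants $c,C>0$ depend only on $m,\Lambda,\Theta$.

\item $W_0(\Om)$ is the closure of $C^\infty_c(\Om)$ in $W^{1,2}(\Om)$. The set $\Sing X$ has locally finite $(m-2)$-measure, hence zero capacity, see e.g. \cite{LT}. Thus $W_0$ imposes no condition along $\Sing X$, and integration by parts produces no terms there. If $h\in W^{1,2}(\Om)$ and $|h|\le|f|$ with $f\in W_0(\Om)$, then $h\in W_0(\Om)$. We write
\[
\cE(f,h)=\int A\nabla f\cdot\nabla h,\qquad\qquad E_f(\si)=\si^{2-m}\int_{B_\si}|\nabla f|^2 .
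\]
By $\zeta_\si$ we denote the piecewise linear function of $\rho$ that equals $1$ on $B_{3\si/2}$ and $0$ outside $B_{2\si}$.

\item A {\em solution} in $B_R$ is a weak solution of $Lu=0$ that lies in $W^{1,2}(B_r)$ for all $r<R$. Equivalently, it is a weak solution on the manifold $B_R$ that is locally bounded near $\Sing X$. (Use zero capacity and the Caccioppoli inequality in one direction, and \eqref{Eq.MV} in the other.) Solutions are continuous on $M$, by the classical theory.
\end{enumerate}

\subsection{Consequences of minimality} Put $\kappa=\frac m{m-2}$. We have the Sobolev inequality of \cite{MS},
\begin{equation}\label{Eq.Sob}
\Big(\int|f|^{2\kappa}\Big)^{1/\kappa}\le C\int|\nabla f|^2,\qquad f\in W_0(B_R),
\end{equation}
and the monotonicity formula, \cite[\S17]{Simon},
\begin{equation}\label{Eq.Mon}
\dv(\rho^{1-m}\nabla\rho)=m\frac{1-|\nabla\rho|^2}{\rho^m},\qquad
\theta(R)-\theta(r)=\int_{B_R\setminus B_r}\frac{1-|\nabla\rho|^2}{\rho^m}.
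\end{equation}
Moser's iteration for subsolutions uses only \eqref{Eq.Sob}, see \cite[Ch.~8]{GT}. It gives the mean value inequality: if $w\ge0$ and $-Lw\le F$ in $B_{2\si}$, then
\begin{equation}\label{Eq.MV}
\sup_{B_\si}w\le C\si^{-m}\int_{B_{2\si}}w+C\si^2\sup|F|.
\end{equation}
For $F=0$ the constant depends only on $m,\Lambda$, and the center is arbitrary.

\begin{Lemma}\label{Lem.Green}
Let $\si\le R/2$ and $|F|\le\si^{-m}1_{B_\si}$. Let $H\in W_0(B_R)$ solve $-LH=F$. Then $|H|\le C\max(\si,\rho)^{2-m}$ and $\int|\nabla H|^2\le C\si^{2-m}$.
\end{Lemma}
\begin{proof}
We can assume $F\ge0$. Extend $H\ge0$ by zero, so that $-LH\le F$. Testing with $\min(H,k)$ and using \eqref{Eq.Sob} we get $\vol\{H>k\}\le Ck^{-\kappa}$. Hence $\int_{B_b}H\le\int_0^\infty\min(\Theta b^m,Ck^{-\kappa})dk\le Cb^2$ for all $b$. Now apply \eqref{Eq.MV} in $B_{4\si}$, and in $B_{\rho(x)/2}(x)$ when $\rho(x)\ge2\si$. For the energy use $\cE(H,H)=\int FH$.
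\end{proof}

\section{Capacitary potentials}
Let $\Om=\{r<\rho<R\}$. Let $g$ be the solution in $\Om$ with $g-\rho^{2-m}\in W_0(\Om)$. By the maximum principle, $R^{2-m}\le g\le r^{2-m}$.

\begin{Proposition}\label{Prop.Potential}
There exist $\de_0,c_0\in(0,1)$, depending only on $m,\Lambda,\Theta$, such that if $\theta(R)-\theta(r)\le\de_0$ then $g\ge c_0\rho^{2-m}$ in $\Om$.
\end{Proposition}

\subsection{Cylindrical coordinates} Assume $\theta(R)-\theta(r)\le\de$. Fix a number $\la\ge10$. The constants below do not depend on $\de$ or $\la$. On $\Om$ put
\[
d\mu=\rho^{-m}d\vol,\qquad D=\rho\nabla,\qquad t=(m-2)\log\rho,
\]
\[
s_0=\log(g\rho^{m-2}),\qquad s=s_0+\la,\qquad \tau=t-s.
\]
Then $|Dt|\le m-2$ and $\mu\{|t-y|<3\}\le C$ for all $y\in\R$. The function $s_0$ is bounded and lies in $W_0(\Om)$. Thus every Lipschitz function of $(s,t)$ that vanishes for $s=\la$ lies in $W_0(\Om)$. As $e^{-\tau}=e^\la g$, the equation $Lg=0$ reads
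\begin{equation}\label{Eq.Cyl}
\int e^s\,AD\tau\cdot D\phi\ d\mu=0,\qquad\phi\in W_0(\Om).
\end{equation}
Applying \eqref{Eq.Sob} to $f\rho^{1-m/2}$ we get
\begin{equation}\label{Eq.CylSob}
\Big(\int|f|^{2\kappa}d\mu\Big)^{1/\kappa}\le C\int(|Df|^2+f^2)d\mu,\qquad f\in W_0(\Om).
\end{equation}
Fix a smooth $\eta\ge0$ on $\R$, supported in $(-3,3)$, positive on $[-2,2]$, with $\int\eta=1$. Define the volume of $f$ at the scale $y$,
\[
V_f(y)=\int\eta(t-y)f\,d\mu .
\]
Let $\psi$ be the function that equals $1$ on $(-\infty,-1]$, equals $0$ on $[1,\infty)$, and is linear on $[-1,1]$.

\begin{Lemma}\label{Lem.Basic}
\begin{enumerate}
\item $\int_{\{|t-y|<1,\ s<\la\}}|Ds|^2d\mu\le C$ for all $y$.
\item Let $f\in W_0(\Om)$, $0\le f\le1$, and $y<y'$. Then
\[
|V_f(y)-V_f(y')|\le C\int_{\{y-3<t<y'+3\}}|Df|\,d\mu+C\de.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Put $\xi=(2-|t-y|)_+$ and take $\phi=(e^{-s}-e^{-\la})_+\xi^2$ in \eqref{Eq.Cyl}. On $\{s<\la\}$ we have $e^sD\phi=-\xi^2Ds+2(1-e^{s-\la})\xi D\xi$. As $D\tau=Dt-Ds$, we get $\int_{s<\la}\xi^2|Ds|^2d\mu\le C\int_{s<\la}\xi(|Ds|+1)d\mu$. Conclude by Cauchy--Schwarz.

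2. Put $h(t)=\int_y^{y'}\eta(t-x)dx$. Then $0\le h\le1$ and $h'=\eta(t-y)-\eta(t-y')$. By \eqref{Eq.Mon},
\[
\int Dt\cdot D(fh)\,d\mu=-m(m-2)\int fh\,(1-|\nabla\rho|^2)d\mu=O(\de).
\]
Again by \eqref{Eq.Mon}, $\int fh'|Dt|^2d\mu=(m-2)^2\big(V_f(y)-V_f(y')\big)+O(\de)$. The remaining term is $\int h\,Dt\cdot Df\,d\mu$.
\end{proof}

\subsection{In a thin band the energy dominates the volume} For $p\in\R$ put
\[
z=s+(p-t)_+=\max(t,p)-\tau,\qquad\text{so that}\qquad Dz=1_{t>p}Dt-D\tau .
\]
The level sets of $z$ follow those of $g\rho^{m-2}$ for $t>p$, and those of $g$ for $t<p$. Put also
\[
Q(y)=\mu\{|t-y|<2,\ |s|<4\}.
\]

\begin{Lemma}\label{Lem.Thin}
For each $\beta>0$ there exists $\ep=\ep(\beta,m,\Lambda,\Theta)>0$ such that, if $y\ge p$ and $Q(y)\le\ep$, then
\[
\mu\{|t-y|<1,\ |z|<1\}\le\beta E,\qquad\text{where}\quad E:=\int_{\{|t-y|<2,\ |z|<1\}}|Dz|^2d\mu .
\]
\end{Lemma}
\begin{proof}
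We use De Giorgi's iteration. For $j\ge0$ put $k_j=1+2^{-j}$, $Z_j=\{|t-y|<k_j,\ |z|<k_j\}$ and $v_j=\mu(Z_j)$. On $Z_0$ we have $0\le z-s<2$, hence $|s|<4$. Thus $v_0\le\ep$.

Put $b=(k_j-|t-y|)_+$ and $h(z)=(2\psi(z)-1)(k_j-|z|)_+$. Then $h'=1$ for $1<|z|<k_j$, and $|h|,|h'|\le2$ everywhere. Take $\phi=h(z)b^2$ in \eqref{Eq.Cyl}. As $e^{-4}\le e^s\le e^4$ on $Z_0$, we get
\[
\int_{Z_j}b^2|Dz|^2d\mu\le CE+C\int_{Z_j}(b|Dz|+1)d\mu .
\]
Hence $\int_{Z_j}b^2|Dz|^2d\mu\le C(E+v_j)$. Apply \eqref{Eq.CylSob} to $b\cdot(k_j-|z|)_+$, which is at least $4^{-j-1}$ on $Z_{j+1}$. As $v_{j+1}\le v_j^{2/m}v_{j+1}^{1/\kappa}$, this gives
\[
v_{j+1}\le C_*16^jv_j^{2/m}\max(E,v_j).
\]
Choose $\ep$ with $C_*\ep^{2/m}\le\min(\beta,4^{-m})$. If $v_j\le4^{-mj}\ep$, then $v_{j+1}\le\min(\beta,4^{-m})\max(E,v_j)$. Thus the bound $v_j\le4^{-mj}\ep$ propagates as long as $v_j>E$. Either this continues forever and $v_j\to0$, or at some step $v_{j+1}\le\beta E$. In both cases the statement follows.
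\end{proof}

\subsection{Proof of Proposition \ref{Prop.Potential}} The plan is as follows.
\begin{enumerate}[Step 1:]
\item we choose a level and a scale at which the volume below that level is almost maximal.
\item near this scale a wide range of values of $s$ is almost absent.
\item as long as this gap persists, almost no flux and no volume cross it.
\item therefore the gap persists down to the inner boundary, and the volume below it is small.
\item we pass from small volume to a pointwise bound.
\end{enumerate}
Let $\de\le\frac1{20}$ be small, to be fixed at the end. Put $\ell=1/\de$.

\medskip
\noindent{\bf Step 1.} For $x\ge0$ put $\nu(x)=\max_yV_{\psi(s_0+x)}(y)$. This function is non-increasing, and $0\le\nu\le C$. Hence one of the numbers $\la=\ell,3\ell,5\ell,\dots$ satisfies
\[
\la\le C\de^{-2},\qquad\nu(\la-\ell)\le\nu(\la+\ell)+\de .
\]
Fix this $\la$ and put $\nu_*=\nu(\la+\ell)$. A homothety with center $a$ shifts $t$ and preserves $\mu$ and $s$. Thus we can assume
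\begin{equation}\label{Eq.Max}
V_{\psi(s+\ell)}(0)=\nu_*,\qquad\qquad V_{\psi(s-\ell)}(y)\le\nu_*+\de\quad\text{for all }y.
\end{equation}
Suppose a function $0\le f\le1$ vanishes on $\{|t-y|<3,\ s>-k\}$, where $k\ge0$. Then $\psi(s-\ell)-f$ is non-negative on $\{|t-y|<3\}$, and equals $1$ on the part where $-k<s<4$. Therefore
\begin{equation}\label{Eq.Gap}
\mu\{|t-y|<2,\ -k<s<4\}\le C\big(\nu_*+\de-V_f(y)\big).
\end{equation}

\medskip
\noindent{\bf Step 2.} Let $f$ be the piecewise linear function of $s$ that equals $1$ for $s\le1-\ell$ and $0$ for $s\ge-\ell/2$. Then $f\ge\psi(s+\ell)$ and $|Df|\le4\de|Ds|1_{s<0}$. By \eqref{Eq.Max} and Lemma \ref{Lem.Basic}, $V_f(y)\ge\nu_*-C\de$ for $|y|\le9$. Now \eqref{Eq.Gap} gives
\begin{equation}\label{Eq.Start}
\mu\{|t|<10,\ -\ell/2<s<4\}\le C\de .
\end{equation}

\medskip
\noindent{\bf Step 3.} We claim that there exists $\ep=\ep(m,\Lambda,\Theta)>0$ with the following property. If $p\le0$ is an integer and $Q(y)\le\ep$ for all integers $y\in[p,0]$, then
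\begin{equation}\label{Eq.Claim}
V_{\psi(z)}(p-8)\ge\nu_*-C\de^{1/4}.
\end{equation}
Let $\xi(t)$ equal $1$ for $t\le3$, equal $0$ for $t\ge4$, and be linear in between. Put
\[
\Sigma=\{|z|<1\},\qquad I=\int_\Sigma e^s\xi|D\tau|^2d\mu,\qquad v=\mu(\Sigma\cap\{p<t<4\}).
\]
Take $\phi=\psi(z)\xi(t)$ in \eqref{Eq.Cyl}. On $\Sigma$ we have $D\psi(z)=\frac12(D\tau-1_{t>p}Dt)$, and $z=s$ for $t>p$. Hence
\[
I\le C\int_{\Sigma\cap\{t>p\}}e^s\xi|D\tau|\,d\mu+C\int_{\{3<t<4,\ s<1\}}e^s|D\tau|\,d\mu .
\]
The first integral is at most $C\sqrt{Iv}$. The second is at most $C(\de+e^{-\ell})^{1/2}$, by Cauchy--Schwarz, Lemma \ref{Lem.Basic}(1) and \eqref{Eq.Start}. Thus
\begin{equation}\label{Eq.I}
I\le C(v+\de^{1/2}).
\end{equation}
For the opposite bound take $\ep=\ep(\beta)$ from Lemma \ref{Lem.Thin}, and sum over the integers $y\in[p,0]$. The part of $\Sigma$ with $0<t<4$ is bounded by \eqref{Eq.Start}. We get
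\begin{equation}\label{Eq.v}
v\le4\beta\int_{\Sigma\cap\{p-2<t<2\}}|Dz|^2d\mu+C\de\le C\beta(I+v)+C\de .
\end{equation}
Here we used that on the domain of integration $s>-3$, $\xi=1$ and $|Dz|^2\le2|D\tau|^2+C1_{t>p}$. The constants in \eqref{Eq.I} and \eqref{Eq.v} do not depend on $\beta$ or $p$. Fix $\beta$ small enough to absorb the terms with $I$ and $v$. This fixes $\ep$ and gives $I+v\le C\de^{1/2}$.

On $\Sigma\cap\{p-11<t\le p\}$ we have $Dz=-D\tau$ and $s>-12$, and this set has bounded measure. Therefore
\[
\int_{\{p-11<t<3\}}|D\psi(z)|\,d\mu\le C(\sqrt I+I+v)\le C\de^{1/4}.
\]
For $|t|<3$ we have $z\le s+3$, thus $\psi(z)\ge\psi(s+\ell)$ and $V_{\psi(z)}(0)\ge\nu_*$. Now Lemma \ref{Lem.Basic}(2) gives \eqref{Eq.Claim}.

\medskip
\noindent{\bf Step 4.} On $\{|t-(p-8)|<3\}$ we have $z>s+5$, so there $\psi(z)$ vanishes for $s>-4$. Thus \eqref{Eq.Claim} and \eqref{Eq.Gap} give $Q(p-8)\le C\de^{1/4}$, which is at most $\ep$ for small $\de$. By \eqref{Eq.Start} we also have $Q(y)\le\ep$ for $-8\le y\le0$. By descending induction $Q(y)\le\ep$ for all integers $y\le0$.

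Hence \eqref{Eq.Claim} holds for all integers $p\le0$. Its left side vanishes for $p\ll0$, because $t$ is bounded below on $\Om$. Therefore $\nu_*\le C\de^{1/4}$, and so
\begin{equation}\label{Eq.Small}
\mu\{|t-y|<2,\ g\rho^{m-2}\le e^{-\la-\ell-1}\}\le C\de^{1/4}\qquad\text{for all }y.
\end{equation}

\medskip
\noindent{\bf Step 5.} Take $x\in\Om$. Put $k=e^{-\la-\ell-2}\rho(x)^{2-m}$ and $\si=\rho(x)/(4m)$. On $B_{2\si}(x)$ we have $|t-t(x)|<1$ and $k<\rho^{2-m}$. Thus $w=(k-g)_+$, extended by zero outside $\Om$, is a subsolution in this ball. It vanishes outside the set \eqref{Eq.Small} with $y=t(x)$. By \eqref{Eq.MV}, $w(x)\le C\de^{1/4}k$.

Fix $\de=\de_0$ so small that this is at most $k/2$ and Step 4 applies. Then $g(x)\ge k/2$. As $\la+\ell\le C\de_0^{-2}$, the proposition follows.\qed

\subsection{Growth and energy of solutions}
\begin{Corollary}\label{Cor.Growth}
There exists $c_1\in(0,1)$ with the following property. Suppose $\theta(R)-\theta(r)\le\de_0$ and $r\le c_1R$. Let $u$ be a solution in $B_R$.
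\begin{enumerate}
\item If $u\ge0$ then $\sup_{B_{c_1R}}u\le C\sup_{B_{2r}}u$.
\item $\int_r^{c_1R}E_u(\si)\frac{d\si}\si\le C\sup_{B_R}u^2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Replacing $R$ by $R/2$ we can assume that $u$ is bounded and lies in $W^{1,2}(B_R)$. Put $G=g-R^{2-m}$ on $\Om$, and extend it to $\{\rho\le r\}$ by the constant $G_0=r^{2-m}-R^{2-m}$. Then $G\in W_0(B_R)$. Comparison with $G_0\zeta_r$ gives $\cE(G,G)\le Cr^{2-m}$. Fix $b<\frac14$ with $b^{m-2}\le c_0/2$, and assume $r\le bR/2$. By Proposition \ref{Prop.Potential},
\begin{equation}\label{Eq.G}
G\ge\tfrac{c_0}2\max(\rho,r)^{2-m}\quad\text{on }B_{bR}.
\end{equation}
We need two standard sign properties.
\begin{enumerate}[(a)]
\item $\cE(G,\phi)\ge0$ for $0\le\phi\in W_0(B_R)$.
\item Let $0\le P\in W_0(B_R)$ be a solution in $\{\si<\rho<R\}$. Let $0\le\phi\in W^{1,2}(B_R)$ vanish on $B_{3\si/2}$. Then $\cE(P,\phi)\le0$.
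\end{enumerate}
To get them, test the equations in the annuli with $\min(\phi,(G_0-G)/\ep)$, resp. $\min(\phi,P/\ep)$, and let $\ep\to0$. For any $0\le v\in W^{1,2}(B_R)$ they give
\begin{equation}\label{Eq.Flux}
\cE(G,v)\le\cE(G,v\zeta_r)\le\cE(G,\zeta_r)\cdot\sup_{B_{2r}}v\le C\sup_{B_{2r}}v .
\end{equation}

{\em Part 2.} Put $S=\sup|u|$ and test $Lu=0$ with $uG$. We get $2\int G\,A\nabla u\cdot\nabla u=\cE(G,S^2-u^2)\le CS^2$. Now use \eqref{Eq.G} and Fubini's theorem.

{\em Part 1.} Put $\si=bR/2$. Take $H$ from Lemma \ref{Lem.Green}, with $F=\si^{-m}1_{B_\si}$. By \eqref{Eq.G}, $H\le C'G$ on $B_{2\si}$. By the maximum principle, $P:=C'G-H\ge0$ on $B_R$. We have $\cE(P,u)=0$, while $\cE(P,u(1-\zeta_\si))\le0$ by (b). Thus $\cE(P,u\zeta_\si)\ge0$. With \eqref{Eq.Flux} this gives
\[
\si^{-m}\int_{B_\si}u=\cE(H,u\zeta_\si)\le C'\cE(G,u\zeta_\si)\le C\sup_{B_{2r}}u .
\]
Conclude by \eqref{Eq.MV}.
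\end{proof}

\section{Stability of the Liouville property}
In this section $M$ is a proper minimal submanifold with $\theta\le\Theta$ at all radii, or the regular part of an affine variety. Denote by $\cH_L$ the space of bounded solutions on $M$. Put $\|f\|_r^2=r^{-m}\int_{B_r}f^2$. Define an algebra and an ideal in it:
\[
\cB=\Big\{f\in L^\infty\cap W^{1,2}_{loc}\ \Big|\ \int_1^\infty E_f(\si)\frac{d\si}\si<\infty\Big\},\qquad
\cJ=\{f\in\cB\mid\lim_{r\to\infty}\|f\|_r=0\}.
\]
These do not involve $L$. An idempotent of $\cB/\cJ$ can be viewed as a splitting of $M$ at infinity into two parts, along necks whose normalized capacities are summable. For $f\in\cB$ one has $\sum_kE_f(2^k)<\infty$ and $E_f(\si)\to0$.

\begin{Theorem}\label{Thm.Stability}
\begin{enumerate}
\item Every non-negative solution on $M$ is bounded.
\item $\cH_L$ is finite-dimensional and lies in $\cB$. It projects isomorphically onto the linear span of the idempotents of $\cB/\cJ$.
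\end{enumerate}
In particular, $\dim\cH_L$ does not depend on $L$. If all bounded harmonic functions on $M$ are constant, then all positive solutions are constant, for every $L$.
\end{Theorem}
\begin{proof}
Fix $r_0$ with $\theta(\infty)-\theta(r_0)\le\de_0$. Let $R\to\infty$ in Corollary \ref{Cor.Growth}. This gives part 1 and the inclusion $\cH_L\subset\cB$.

\medskip
\noindent{\bf Step 1.} By \eqref{Eq.MV}, $\sup_{B_r}|u|\le C\|u\|_{2r}$ on $\cH_L$. Thus $\cH_L\cap\cJ=0$. We recall the dimension bound, cf. \cite{Li}. On a finite-dimensional subspace of $\cH_L$ we have $\sup_M|u|\le2C\|u\|_{2r}$ for large $r$. A basis orthonormal for $\|\cdot\|_{2r}$ then satisfies $\sum u_i^2\le4C^2$ pointwise. Integrating, we bound the dimension by $4C^2\Theta$.

\medskip
\noindent{\bf Step 2.} We claim that the image of $\cH_L$ is a subalgebra. Let $u\in\cH_L$ and $f=u^2\in\cB$. Let $u_R$ be the solution in $B_R$ with $u_R-f\in W_0(B_R)$. As $f$ is a subsolution, $f\le u_R\le\sup f$, and $u_R$ increases to some $u_\infty\in\cH_L$. By \eqref{Eq.MV} the convergence is uniform on $B_{2r_0}$. Thus $\sup_{B_{c_1R}}(u_\infty-u_R)\to0$, by Corollary \ref{Cor.Growth}(1). On the other hand, $u_R$ minimizes the energy, so \eqref{Eq.Sob} gives $\|u_R-f\|_R^2\le CE_f(R)\to0$. Hence $u_\infty-u^2\in\cJ$, proving the claim.

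The image is a finite-dimensional commutative $\R$-algebra with unit, in which a sum of squares vanishes only if all its terms do. Such an algebra is a product of copies of $\R$. Thus it is spanned by idempotents.

\medskip
\noindent{\bf Step 3.} It remains to realize every idempotent. Let $f\in\cB$ with $f^2-f\in\cJ$. Take Lipschitz functions $\chi,\Phi:\R\to[0,1]$ as follows. The function $\chi$ equals $1$ on $[\frac13,\frac23]$ and vanishes outside $[\frac14,\frac34]$. The function $\Phi$ equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Then $f_1:=\Phi(f)$ is congruent to $f$ modulo $\cJ$, and $\nabla f_1=0$ where $\chi(f)\ne1$.

Put $e_k=E_f(2^k)$ and $b_k=\|\chi(f)\|^2_{2^k}$. The set $\{\chi(f)\ne0\}\cap B_r$ has volume $o(r^m)$. Apply H\"older's inequality and \eqref{Eq.Sob} to $\chi(f)\zeta_{2^k}$. We get $b_k\le\frac12(e_{k+1}+b_{k+1})$ for large $k$. As $b_k$ is bounded, $b_k\le\sum_{i\ge1}2^{-i}e_{k+i}$. Hence $\sum b_k<\infty$.

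Now let $u_R$ be the solution in $B_R$ with $u_R-f_1\in W_0(B_R)$. Thus $0\le u_R\le1$. For $\si=2^j\le R/2$ take $H$ from Lemma \ref{Lem.Green}, with $F=\si^{-m}1_{B_\si}\operatorname{sign}(u_R-f_1)$. Then
\[
\si^{-m}\int_{B_\si}|u_R-f_1|=\cE(H,u_R-f_1)=-\cE(H,f_1).
\]
The ball $B_{2\si}$ contributes at most $C\sqrt{e_{j+1}}$ to the right side. For $k>j$ take a cut-off $\xi_k(\rho)$ that equals $1$ on $A_k=\{2^k\le\rho<2^{k+1}\}$ and is supported in $\{2^{k-1}\le\rho\le2^{k+2}\}$. The Caccioppoli inequality with the cut-off $\chi(f)\xi_k$, and Lemma \ref{Lem.Green}, give
\[
\int_{A_k}\chi(f)^2|\nabla H|^2\le C\int H^2|\nabla(\chi(f)\xi_k)|^2\le C2^{k(2-m)}(e_{k+2}+b_{k+2}).
\]
By Cauchy--Schwarz, $A_k$ contributes at most $C(e_{k+2}+b_{k+2})$. Altogether,
\[
\si^{-m}\int_{B_\si}|u_R-f_1|\le C\sqrt{e_{j+1}}+C\sum_{k>j}(e_k+b_k).
\]
This bound does not depend on $R$ and tends to zero as $j\to\infty$. A subsequence of $u_R$ converges to some $u\in\cH_L$, and we get $u-f\in\cJ$.
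\end{proof}

\section{The Harnack inequality on complex varieties}
Now $M=X_{reg}$ and $m=2n\ge4$. We treat two cases together.
\begin{itemize}
\item {\em The local case.} The center $a$ varies in a compact subset $K\subset X$, and the radii are small.
\item {\em The case at infinity.} $X\subset\C^N$ is algebraic, $a=0$, and the radii are large.
\end{itemize}
In both cases there is a uniform bound $\Theta$. It comes from monotonicity, resp. from the degree of $X$.

\subsection{A Poincar\'e inequality with logarithmic loss} We need it only in measure, but uniformly in the center.

\begin{Lemma}\label{Lem.Poincare}
For each $\ep>0$ there exists $T=T(X,K,\ep)\ge1$ with the following property. Let $\si\le e^{-T}$ in the local case, resp. $\si\ge e^T$ at infinity. Let $U$ be a connected component of $B_\si$ and $f\in W^{1,2}(B_{T\si})$. Then for some $c\in\R$
\[
\vol\big\{x\in U\ \big|\ |f(x)-c|^2>T^m|\log\si|\,E_f(T\si)\big\}\le\ep\si^m .
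\]
\end{Lemma}
\begin{proof}
Suppose the statement fails for all large integers $T=j$, with data $a_j,\si_j,U_j,f_j$. We can assume $a_j\to a$. Pass to $X_j=(X-a_j)/\si_j$. The energy of $f_j$ is non-zero, so we can normalize the threshold to be $1$. Then
\begin{equation}\label{Eq.Energy}
|\log\si_j|\int_{X_j\cap\{|x|<j\}}|\nabla f_j|^2=j^{-2}.
\end{equation}
We will find, along a subsequence, constants $c_j$ such that $W_j=\{x\in U_j\mid|f_j-c_j|>1\}$ satisfies $\vol W_j\to0$. This is a contradiction. Constants in this proof can depend on the sequence, but not on $j$.

\medskip
\noindent{\bf Step 1.} (The projections.) By Bishop's theorem a subsequence of $X_j$ converges, as sets and as currents, to a positive holomorphic $n$-cycle $Z$ in $\C^N$. It has Euclidean volume growth, hence is algebraic. See \cite[\S\S15--17]{Chirka}.

Choose an orthogonal projection $\pi:\C^N\to\C^n$ that is finite on $Z$ and on the germ $(X,a)$, resp. on $X$. Outside a hypersurface $\Delta$ the latter map is an unramified covering of manifolds. The rescaled hypersurfaces $\Delta_j$ subconverge, in the same way, to an algebraic hypersurface $\Delta_\infty$, possibly empty. Choose unitary coordinates $(z',z_n,w)$, with $\pi=(z',z_n)$, such that the projection to $z'$ is finite on $\Delta_\infty$ and on $\Delta$. Then $\Delta$ is defined by a reduced monic polynomial in $z_n$, with discriminant $\disc(z')\not\equiv0$.

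Put $P'=\{|z'|<2\}$. Take $b\ge1$ such that $|z_n|<b$ on the part of $\Delta_\infty$ over $\overline{P'}$. Put $P=P'\times\{|z_n|<4b\}$. Take $b'\ge1$ such that $|w|<b'$ on the part of $Z$ over $\overline P$. For large $j$ we have:
\begin{itemize}
\item $\Delta_j\cap P\subset\{|z_n|<b\}$;
\item $X_j\cap(P\times\{|w|<b'\})\to P$ is proper, of bounded degree, and unramified outside $\Delta_j$.
\end{itemize}
The set $U_j\setminus\pi^{-1}\Delta_j$ is connected. Let $Y\to P\setminus\Delta_j$ be the connected component of this covering that contains it.

\medskip
\noindent{\bf Step 2.} (The slices.) Let $P''\subset P'$ be the set where the rescaled discriminant is non-zero. We claim that the slice $Y_{z'}$ is connected for every $z'\in P''$.

Put $D_0=\{|z_n-3b|<b/10\}$. Over the convex set $P'\times D_0$ the covering $Y$ splits into sheets. Every component of $Y_{z'}$ meets one of them. Call two sheets equivalent if they meet the same component. The slices form a locally trivial family over the connected set $P''$, so this relation does not depend on $z'$. Each class defines an open and closed subset of the part of $Y$ over $P''$. That part is connected, being the complement of a proper analytic subset of $Y$. Hence there is only one class.

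Next we separate the branch points. In the local case $|\disc|^{-\alpha}$ is locally integrable for some $\alpha>0$. At infinity $\disc$ is a non-zero polynomial. In both cases, for a large fixed $k$, the set $\{|\disc|<e^{-k|\log\si_j|}\}$ meets $P'$, after rescaling, in a set of measure $o(1)$. Before rescaling, the roots over $P'$ are bounded, resp. bounded by a power of $\si_j$. Thus, for $z'$ outside a set of measure $o(1)$, the branch points in the slice are $d_j$-separated, where $d_j=e^{-k'|\log\si_j|}$ and $k'$ is fixed.

\medskip
\noindent{\bf Step 3.} (The estimate on a slice.) Fix such a $z'$, and let $S$ be the set of branch points. Its cardinality is bounded. The set
\[
\Gamma_{z'}=\{|z_n|\le3b,\ \dist(z_n,S)\ge d_j/4\}
\]
is a deformation retract of the punctured disc. Thus its preimage $\tilde\Gamma_{z'}\subset Y_{z'}$ is connected.

Take a Whitney cover of $\Gamma_{z'}$ by discs $D_i$, including $D_0$, with centers $x_i\in\Gamma_{z'}$ and radii $\frac1{10}\min(\dist(x_i,S),b)$. There are at most $C|\log\si_j|$ discs. The discs $5D_i$ avoid $S$ and have bounded overlap. If $D_i$ meets $D_l$, then their radii are comparable and $D_l\subset5D_i$.

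The lifts of the $D_i$ have a connected intersection graph. By the Poincar\'e inequality in a disc, the means of $f_j$ over intersecting lifts of $D_i$ and $D_l$ differ by at most $C\|\nabla_{z_n}f_j\|_{L^2}$. Here the norm is taken over the corresponding lift of $5D_i$. Let $c(z')$ be the mean over $D_0$ in the first sheet. Sum along simple paths in the graph and use Cauchy--Schwarz. For almost all such $z'$ we get
\[
\int_{\tilde\Gamma_{z'}}|f_j-c(z')|^2\le C|\log\si_j|\int_{Y_{z'}}|\nabla_{z_n}f_j|^2 .
\]
The gradients and measures here are those of the flat metric pulled back by $\pi$.

\medskip
\noindent{\bf Step 4.} (Integration.) Up to a constant, the energy for a K\"ahler form $\omega$ is $\int i\partial f\wedge\bar\partial f\wedge\omega^{n-1}$. It is monotone in $\omega$. Thus the flat energy of $f_j$ on $Y$ is bounded by its energy in the induced metric. Let $c_j$ be the mean of $f_j$ over the first sheet above $P'\times D_0$. The Poincar\'e inequality on this convex set bounds $\int_{P'}|c(z')-c_j|^2$ by the flat energy.

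Integrate the estimate of Step 3 and use \eqref{Eq.Energy}. The omitted slices and discs have total measure $o(1)$. Hence the Lebesgue measure of $\pi(W_j)$ tends to zero.

Finally, let $O$ be a closed neighborhood of $\Delta_\infty$. Over $\{|z|\le1\}\setminus O$ the sheets of $Y$ are graphs of bounded holomorphic maps on balls of a fixed radius. They have bounded derivatives, so $\vol(W_j\setminus\pi^{-1}O)\to0$. The upper limit of $\vol(W_j\cap\pi^{-1}O)$ is at most the mass of $Z$ in $\pi^{-1}O\cap\{|x|\le1\}$. This mass tends to zero as $O$ shrinks, because $\pi$ is finite on $Z$. Thus $\vol W_j\to0$.
\end{proof}

\begin{Lemma}\label{Lem.Connected}
\begin{enumerate}
\item Let $X$ be locally irreducible. There exists $k\ge1$ such that, for $a\in K$ and $\si\ll1$, the ball $B_{\si^k}$ lies in one connected component of $B_\si$.
\item Let $X$ be algebraic and irreducible. Then $B_\si$ is connected for $\si\gg1$.
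\end{enumerate}
\end{Lemma}
\begin{proof}
1. Cover $K$ by finitely many compact connected semianalytic neighborhoods in $X$. In each of them any two points are joined by a path of length at most $C|x-y|^\alpha$, for some $\alpha>0$, \cite[Theorem 6.10]{BM}. Thus for $k>1/\alpha$ the ball $B_{\si^k}$ lies in one connected component of $X\cap\{\rho<\si\}$. A connected locally irreducible analytic set is irreducible, so its regular part is connected.

2. The set $X_{reg}$ is connected and semialgebraic. By Hardt's theorem, \cite[\S9.3]{BCR}, the map $\rho:X_{reg}\to\R$ is trivial over some half-line $(\si_0,\infty)$.
\end{proof}

\subsection{The main theorem}
\begin{Theorem}\label{Thm.Harnack}
Let $X$ be of pure dimension $n\ge2$.
\begin{enumerate}
\item Suppose $X$ is locally irreducible and $K\subset X$ is compact. There exist $q>1$ and $r_0>0$, depending only on $X,K,\Lambda$, such that for $a\in K$ and $r\le r_0$ every solution $u\ge0$ in $B_r(a)$ satisfies
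\[
\sup_{B_{r^q}(a)}u\le2\inf_{B_{r^q}(a)}u .
\]
\item Suppose $X\subset\C^N$ is algebraic and irreducible. There exist $q,r_0>1$, depending only on $X,\Lambda$, such that for $r\ge r_0$ every solution $u\ge0$ in $B_{r^q}(0)$ satisfies
\[
\sup_{B_r(0)}u\le2\inf_{B_r(0)}u .
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
We will fix a small $\ep$, then $T$ from Lemma \ref{Lem.Poincare}, then a large $p$, and finally $r_0$.

\medskip
\noindent{\bf Step 1.} We choose radii $r_1<R_1$ with $\theta(R_1)-\theta(r_1)\le\de_0$, and an interval $I$ between them.
\begin{itemize}
\item In the local case put $l=4kp$, with $k$ from Lemma \ref{Lem.Connected}. Fix an integer $J>\Theta/\de_0$ and put $q=l^J$. By monotonicity, $\theta$ grows by at most $\de_0$ on one of the intervals $[r^{l^{i+1}},r^{l^i}]$, $0\le i<J$. Call it $[r_1,R_1]$, and put $I=[R_1^{2p},R_1^2]$.
\item At infinity put $q=3p$, $r_1=r$, $R_1=r^q$ and $I=[r^2,r^{2p}]$. The condition on $\theta$ holds for large $r$.
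\end{itemize}
In both cases $\int_I\frac{d\si}{\si|\log\si|}=\log p$. For a suitable $r_0$, Lemma \ref{Lem.Poincare} applies to every $\si\in I$. Moreover $4r_1\le\si$ and $T\si\le c_1^2R_1$, and $B_{2r_1}$ lies in one component $U$ of $B_\si$. It is enough to prove the Harnack inequality on $B_{2r_1}$.

\medskip
\noindent{\bf Step 2.} Put $S=\sup_{B_{2r_1}}u$. By Corollary \ref{Cor.Growth}(1), $u\le C_1S$ on $B_{c_1R_1}$. By Corollary \ref{Cor.Growth}(2), applied in that ball, $\int_IE_u(T\si)\frac{d\si}\si\le CS^2$. Hence for some $\si\in I$
\[
|\log\si|\,E_u(T\si)\le CS^2/\log p .
\]
Take $c$ from Lemma \ref{Lem.Poincare}. We can assume $0\le c\le C_1S$. The function $|u-c|\cdot1_U$ is a subsolution in $B_\si$. By \eqref{Eq.MV},
\[
\sup_{B_{2r_1}}|u-c|\le C\si^{-m}\int_U|u-c|\le C_2\Big(\ep+\sqrt{T^m/\log p}\Big)S .
\]
Here $C_2$ depends only on $m,\Lambda,\Theta$. Take $\ep=1/(8C_2)$, and then $p$ with $T^m/\log p\le\ep^2$. We get $\osc_{B_{2r_1}}u\le S/2$. Thus $\inf_{B_{2r_1}}u\ge S/2$.
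\end{proof}

\subsection{Applications and examples}
\begin{Corollary}\label{Cor.DGNM}
Put $\gamma=\log2/\log q$, with $q$ from the corresponding part of Theorem \ref{Thm.Harnack}.
\begin{enumerate}
\item Let $X$ be locally irreducible, e.g. normal. Every solution extends continuously to $X$. For $a\in K$ and $r\le r_0$ one has
\[
\osc_{B_r(a)}u\le2\Big(\frac{\log r_0}{\log r}\Big)^{\gamma}\osc_{B_{r_0}(a)}u .
\]
\item Let $X$ be an irreducible affine variety. Every non-negative solution on $X_{reg}$ is constant. So is every solution with $\sup_{B_r}|u|=o((\log r)^\gamma)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Subtract from $u$ its infimum over the larger ball and apply the theorem. The oscillation over the smaller ball is then at most half of that over the larger one. Iteration gives part 1 and the last statement of part 2. If $u\ge0$ on $X_{reg}$, apply the theorem to $u-\inf u$ and let $r\to\infty$.
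\end{proof}

\begin{Example}\label{Ex.gap}
The form of Theorem \ref{Thm.Harnack} is forced, already for the Laplacian.
\begin{enumerate}[\bf i.]
\item Take the normal surface $X=\{xy=z^3\}\subset\C^3$. For small $h>0$ put $a=(h^3,h^3,h^2)$ and $r=h^2/2$. On $B_r(a)$ we have $|z|>h^2/2$ and $|y|<h^2$, hence $|x|>h^4/8$. Thus $u=\log(8|x|/h^4)$ is positive and harmonic there.

Fix $0<\alpha<1$. The points $(h^{2+\alpha},h^{4-\alpha},h^2)$ and $(h^{4-\alpha},h^{2+\alpha},h^2)$ lie within $2h^{2+\alpha}$ of $a$. The ratio of the values of $u$ at them tends to $\frac{2-\alpha}\alpha$ as $h\to0$. As $\alpha$ is arbitrary, no Harnack inequality holds, uniformly in $a$, between the radii $r$ and $r^{1+o(1)}$.

\item On the smooth surface $\{xy=1\}\subset\C^3$ the harmonic function $u=\log|x|$ is non-constant, and $|u|\le\log\rho$. Thus the growth condition in Corollary \ref{Cor.DGNM} cannot be relaxed to $O(\log r)$.

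\item Irreducibility is necessary in both parts. Otherwise the characteristic function of one component of $X_{reg}$, local or global, is a solution.
\end{enumerate}
\end{Example}

\begin{Remark}
Theorem \ref{Thm.Harnack} and Corollary \ref{Cor.DGNM} also cover non-symmetric and quasilinear equations. Suppose $\dv Y=0$, where $Y\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^2$ and $|Y|\le\Lambda|\nabla u|$. Then $Y=A\nabla u$ for
\[
A=\frac{Y\otimes Y}{Y\cdot\nabla u}+Id-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2},
\]
with $A=Id$ where $\nabla u=0$. This field is symmetric and measurable, and its ellipticity constant depends only on $\Lambda$.
\end{Remark}

\end{document}
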